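\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\begin{document}

\title{The growth of isolations of cubic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Iso(I_n)$ be the least rank of a positive definite integral lattice that represents every proper sublattice of the cubic lattice $I_n$, but not $I_n$ itself. We prove that $\log \Iso(I_n)$ has order of magnitude $n^2\log n$. The previously known lower bound for $\Iso(I_n)$, due to Oh, was $n^{3/2-\eps}$. We deduce that every universality criterion set for the proper sublattices of $I_n$ has at least $n^{cn^2}$ members and contains a sublattice of finite index greater than $n^{cn^2}$, for an absolute constant $c>0$ and all large $n$.
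\end{abstract}

\maketitle

\section{Introduction}

A quadratic form that represents a form $f$ also represents all subforms of $f$. The converse can fail: the form $2X^2+2Y^2+5Z^2$ represents every square other than $1$, and hence every proper subform of $X^2$ (see \cite[Section~1]{Oh}). It can also hold, as Elkies, Kane and Kominers \cite{EKK} discovered: a positive definite form representing all proper subforms of $X^2+Y^2+2Z^2$ must represent that form too.

All lattices in this paper are positive definite and have integral Gram matrices. An \emph{isolation} of a lattice $\ell$ is a lattice that represents every proper sublattice of $\ell$ but does not represent $\ell$. When isolations exist, their least rank is denoted by $\Iso(\ell)$. Their existence was studied by Kim, Lee and Oh \cite{KLO}, and by Chan and Oh \cite{ChanOh}, who proved that every indecomposable lattice has an isolation. Their proof rests on the finiteness theorem of Kim, Kim and Oh \cite{KKO} and does not estimate the rank.

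\bigskip
We consider the cubic lattice $I_n=\Z^n$, which corresponds to the sum of $n$ squares. One has $\Iso(I_1)=3$. Oh \cite{Oh} showed that $I_n$ has an isolation for every $n$, and that $\Iso(I_2)=5$ and $\Iso(I_3)=6$. The quinary isolations of $I_2$ were studied further by Ju, Kim, Kim, Kim and Oh \cite{JKKKO}. For general $n$, Oh gave explicit lower and upper bounds, and in particular proved that $\Iso(I_n)\gg_\eps n^{3/2-\eps}$ for every $\eps>0$. To our knowledge this lower bound has not been improved, and the rate of growth of $\Iso(I_n)$ has remained open.

Our main theorem determines this rate, up to a constant factor in the logarithm.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$,
\begin{equation}\label{eq:main}
 10^{-14}\, n^2\log n\;\le\;\log\Iso(I_n)\;\le\;\frac14 n^2\log n-\frac{2\log(2\pi)+3}{8}\,n^2+O(n\log^2 n).
\end{equation}
In particular, $\log \Iso(I_n)\asymp n^2\log n$.
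\end{theorem}

The principal new result is the lower bound, whose constant we have not tried to optimise. The upper bound is proved independently of the one in \cite[Section~5]{Oh}, and shows that the lower bound has the correct order.

For comparison, let $U_\Z(n)$ be the least rank of a lattice representing \emph{all} lattices of rank $n$. Park, Visser, Yatsyna and Yoon \cite[Theorem~1.1]{PVYY} proved that $\log U_\Z(n)\sim\frac14n^2\log n$. Thus $\Iso(I_n)$ lies between a fixed positive power of $U_\Z(n)$ and $U_\Z(n)^{1+o(1)}$, although every lattice that an isolation has to represent is a sum of $n$ squares of linear forms.

Theorem~\ref{thm:main} also has consequences for criterion sets. Call a set $\mathcal S$ of proper sublattices of $I_n$ a \emph{criterion set} if every lattice that represents all members of $\mathcal S$ represents all proper sublattices of $I_n$. Finite criterion sets exist by \cite{KKO}.

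\begin{theorem}\label{thm:criterion}
Let $n$ be sufficiently large and put $P=\exp(10^{-15}n^2\log n)$. Every criterion set for the proper sublattices of $I_n$ has more than $P$ members. It also contains a sublattice of finite index such that every prime factor of the index exceeds $P$.
\end{theorem}

The proof of Theorem~\ref{thm:main} runs as follows.
\begin{itemize}
\item We use an expander graph to construct a primitive sublattice of corank one in a cubic lattice which has super-exponential determinant, but carries no nonzero integral bilinear form of small norm (Proposition~\ref{prop:rigid}).
\item We enlarge this lattice in $O(\log n)$ stages, and in $n^{cn^2}$ different ways, to obtain sublattices of $I_n$ of prime index. The logarithm of the scale grows geometrically from stage to stage, while the number of new coordinates shrinks geometrically.
\item If a lattice $L$ of small rank represents all these sublattices, their images must overlap heavily. We use the overlaps to show, one stage at a time, that the images of the standard basis vectors of $I_n$ in $L\otimes\Q$ are pairwise parallel or orthogonal (Proposition~\ref{prop:coherent}). If $L$ is an isolation, each prime then contributes a new orthogonal direction.
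\item For the upper bound, we embed each sublattice of large prime index in a unimodular lattice of rank $n+O(\log n)$, using fewer than $n$ independent vectors of norm one. The mass formula bounds the number of unimodular lattices needed.
\end{itemize}

Section~\ref{sec:prelim} fixes notation and collects three elementary lemmas. Section~\ref{sec:rigid} constructs the rigid lattice, and Section~\ref{sec:family} the family of sublattices. The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}, where we complete the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:criterion}, and Section~\ref{sec:problems} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

We write $x\cdot y$ for the inner product, $|x|$ for the Euclidean length, and $\|t\|$ for the distance from a real number $t$ to $\Z$. A \emph{representation} is a linear map of lattices that preserves inner products. We extend representations linearly to the real spans. Sublattices may have any rank.

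A \emph{unit vector} has $x\cdot x=1$, and a \emph{root} has $x\cdot x=2$. Every lattice splits as $L=I_k\perp L^{\red}$, where $I_k$ is generated by the unit vectors of $L$ and $L^{\red}$ has none. It represents $I_n$ if and only if $k\ge n$.

Every proper sublattice of $I_n$ is contained in one of prime index, that is, in some
\[
 M(a,p)=\{x\in\Z^n : a\cdot x\equiv0 \pmod p\},
\]
where $p$ is prime and $a\in\Z^n\setminus p\Z^n$.

\begin{lemma}\label{lem:monotone}
We have $\Iso(I_n)\le\Iso(I_{n+1})$ for all $n\geq 1$.
\end{lemma}

\begin{proof}
Let $L$ be an isolation of $I_{n+1}$. Then $L=I_1\perp L'$, where $L'$ does not represent $I_n$. If $M$ is a proper sublattice of $I_n$, then $L$ represents $I_1\perp M$. The automorphisms of $L$ are transitive on its unit vectors, so $L'$ represents $M$.
\end{proof}

A real vector $\xi$ is \emph{integral on} a set $K$ if $\xi\cdot x\in\Z$ for all $x\in K$. For a primitive vector $g\in\Z^\nu$, put
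\[
 K(g)=\{x\in\Z^\nu : g\cdot x=0\}.
\]

\begin{lemma}\label{lem:dual}
If $\xi\in\R^\nu$ is integral on $K(g)$, then $\xi\equiv\lambda g\pmod{\Z^\nu}$ for a real number $\lambda$, which is unique modulo $1$. If $\xi$ is orthogonal to $K(g)$, then $\xi\in\R g$.
\end{lemma}

\begin{proof}
The homomorphism $\Z^\nu\to\R/\Z$ defined by $\xi$ factors through the surjection $\Z^\nu\to\Z$ defined by $g$. The second assertion holds because $K(g)$ has rank $\nu-1$.
\end{proof}

We divide the coordinates of $\Z^{144\nu}$ into $\nu$ blocks, with basis vectors $e_{i,k}$ for $1\le i\le\nu$ and $1\le k\le144$. Define
\begin{equation}\label{eq:blocks}
 S:\R^{144\nu}\to\R^\nu,\quad S(e_{i,k})=e_i,\qquad A=\Z^{144\nu}\cap\ker S.
\end{equation}
Thus $A$ is an orthogonal sum of $\nu$ copies of the root lattice $A_{143}$. The following lemma provides a common coordinate system for all copies of $A$ in a given lattice. Large root sublattices are also the basis of Oh's lower bound \cite[Section~4]{Oh}.

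\begin{lemma}\label{lem:roots}
Let $L$ be a lattice of rank $N$. One can assign to each representation $\sigma:A\to L$ a representation $\iota_\sigma:\Z^{144\nu}\to\Z^{2N}$ in such a way that
\[
 \sigma x\cdot\sigma'y=\iota_\sigma x\cdot\iota_{\sigma'}y
\]
for all $x,y\in A$ and all representations $\sigma,\sigma':A\to L$.
\end{lemma}

\begin{proof}
The roots of $L$ form an orthogonal union of irreducible root systems of types $A_k$, $D_k$, $E_6$, $E_7$ and $E_8$ (see \cite[Chapter~4]{CS}). Let $L_1$ be generated by the components of rank at least $9$. Since $A_k\subset\Z^{k+1}$ and $D_k\subset\Z^k$, we may fix a representation $j:L_1\to\Z^{2N}$. Each $\sigma$ maps $A$ into $L_1$, so it suffices to extend $j\sigma$ to $\Z^{144\nu}$.

Fix a block $i$. The $143$ roots $j\sigma(e_{i,1}-e_{i,k})$, $k\geq 2$, have pairwise inner products $1$. Their supports are therefore two-element sets, any two of which share exactly one element. Four or more such sets have a common element, and the roots have equal entries there. Hence there are orthonormal $\eps_{i,1},\dots,\eps_{i,144}\in\Z^{2N}$ with $j\sigma(e_{i,1}-e_{i,k})=\eps_{i,1}-\eps_{i,k}$.

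The image of a root from another block has the same inner product with all the $\eps_{i,k}$. It has only two nonzero entries, so this inner product is zero. Thus all the $\eps_{i,k}$ are orthonormal, and we set $\iota_\sigma(e_{i,k})=\eps_{i,k}$.
\end{proof}

\section{Rigid lattices of large determinant}\label{sec:rigid}

In Sections~\ref{sec:rigid}--\ref{sec:lower}, $m$ is a sufficiently large even integer.

\subsection{Sparse relations}
The first lemma is the standard unique-neighbour property of a random bipartite graph, as used for expander codes by Sipser and Spielman \cite{SS}.

\begin{lemma}\label{lem:expander}
There are vectors $h_1,\dots,h_{m/2}\in\Z_{\ge0}^m$, each with entries summing to $16$, with the following property. If $Z\subset\{1,\dots,m\}$ and $\#Z\le m^{1/3}$, then for at least half of the $j\in Z$ there is an $h_a$ whose entry at $j$ is $1$ and whose other entries in $Z$ are $0$.
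\end{lemma}

\begin{proof}
Take $m$ left vertices with $8$ half-edges each and $m/2$ right vertices with $16$ half-edges each, and match the two sets of half-edges uniformly at random. Let the $j$th entry of $h_a$ be the number of edges from $j$ to $a$.

Fix a set $Z$ of $z$ left vertices, $1\le z\le m^{1/3}$, and reveal its $8z$ edges one at a time. Each edge hits a previously hit right vertex with conditional probability at most $16\cdot 8z/(8m-8z)\le32z/m$. So $Z$ has at most $6z$ neighbours with probability at most $2^{8z}(32z/m)^{2z}$. The sum of these probabilities over all $Z$ is at most $\sum_{z\ge1}(2^{18}m^{-1/3})^z<1$.

We may therefore assume that every such $Z$ has more than $6z$ neighbours. More than $2\cdot6z-8z=4z$ of them receive exactly one edge from $Z$. These edges come from more than $z/2$ elements of $Z$.
\end{proof}

\begin{lemma}\label{lem:w}
There exist a primitive vector $w\in\Z^{2m}$ with $W:=\max_j|w_j|\ge m^{m/2-1}$, and a set $H\subset K(w)$ of vectors of length at most $16$, with the following properties.
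\begin{enumerate}[\upshape(a)]
\item We have $|w_j|=W$ for all $j>m$, and $K(w)\otimes\Q$ is spanned by vectors of $K(w)$ of $\ell^1$-norm at most $m+1$.
\item A vector that is orthogonal to $H$ and has at most $m^{1/3}$ nonzero entries is zero.
\item If $\tau\in\R$ and $\|\tau w_j\|\le m^{-4}$ for all but at most $m^{1/3}$ indices $j$, then $\|\tau\|W\le m^{-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subspace of $\Q^m$ orthogonal to all the $h_a$ has dimension $k\ge m/2$. Choose coordinates $j_1,\dots,j_k$ onto which it projects isomorphically. Up to sign, it contains exactly one primitive integer vector $(w_1,\dots,w_m)$ with $w_{j_{i+1}}=mw_{j_i}$ for $1\le i<k$. Let $w_{j_*}$ be an entry of largest absolute value, so that $|w_{j_*}|\ge m^{k-1}$. Put $w_j=w_{j_*}$ for $m<j\le2m$. Let $H$ consist of the $h_a$, padded with zeros, and of the vectors $e_j-e_{j_*}$ for $j>m$.

The vectors orthogonal to $H$ and to all the $me_{j_i}-e_{j_{i+1}}$ are exactly the multiples of $w$. This proves (a). For (b), Lemma~\ref{lem:expander} shows that the first $m$ entries vanish, and the others equal the entry at $j_*$.

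For (c), suppose that $\|\tau w_j\|\le\eta$ for all $j\le m$ outside a set $Z\subset\{1,\dots,m\}$ with $\#Z\le m^{1/3}$. Lemma~\ref{lem:expander} and the relations $h_a\cdot w=0$ give $\|\tau w_j\|\le15\eta$ for at least half of the $j\in Z$. Start with $\eta=m^{-4}$ and repeat this step until $Z$ is empty. We obtain
\[
 \|\tau w_j\|\le15^{1+\frac13\log_2m}\,m^{-4}\le m^{-2}
\]
for all $j\le m$, and hence for all $j\le 2m$.

Choose $\xi\equiv\tau w\pmod{\Z^{2m}}$ with $|\xi_j|=\|\tau w_j\|$ for all $j$. Its inner product with each spanning vector in (a) is an integer of absolute value at most $(m+1)/m^2$, so it is zero. Thus $\xi=\tau'w$, and $\tau'\equiv\tau\pmod1$ because $w$ is primitive. A non-exceptional index $j>m$ now gives $|\tau'|W=|\xi_j|\le m^{-4}$.
\end{proof}

\subsection{The rigid lattice}

\begin{prop}\label{prop:rigid}
There is a primitive vector $g^0\in\Z^{142m}$ with $P_0:=\max_i|g^0_i|\ge m^{m/2-1}$ such that $K=K(g^0)$ has the following properties.
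\begin{enumerate}[\upshape(a)]
\item Every homomorphism $\varphi:K\to\Z$ satisfying $|\varphi(x)|\le|x|/3$ for all $x$ is zero.
\item Every bilinear form $D:K\times K\to\Z$ satisfying $|D(x,y)|\le|x|\,|y|/48$ for all $x,y$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
Put $b=\floor{m^{1/13}}$ and $c=(1,b,\dots,b^{70})$. View $\Z^{142m}=\Z^{2m}\otimes\Z^{71}$ as a set of matrices, with rows indexed by $1\le j\le2m$ and columns by $0\le i\le70$. Let $g^0=w\otimes c$. This vector is primitive and $P_0=b^{70}W$.

The lattice $K$ contains the vectors
\[
 y_{j,i}=e_j\otimes(be_i-e_{i+1})\qquad(0\le i<70),
\]
which have length at most $2b$, and the vectors $x\otimes e_i$ for $x\in K(w)$. The $y_{j,i}$ and $K(w)\otimes e_0$ together generate $K$. By Lemma~\ref{lem:w}(a), $K\otimes \Q$ is spanned by vectors of $K$ of length at most $2m$.

For a real matrix $\xi$ that is integral on $K$, let $Z(\xi)$ be the set of $j$ such that $\xi\cdot y_{j,i}\ne0$ for some $i$. Each such row of $\xi$ has length at least $1/(2b)$. Hence
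\begin{equation}\label{eq:sparse}
 |\xi|\le2b\quad\Longrightarrow\quad\#Z(\xi)\le16b^4\le m^{1/3}.
\end{equation}

\emph{Claim.} Suppose that $\xi$ is integral on $K$, that $|\xi|\le2m$, and that $\#Z(\xi)\le m^{1/3}$. Then $\xi=z+\tau g^0$, where $|\tau|P_0\le|\xi|$ and $z$ is an integer matrix whose rows outside $Z(\xi)$ vanish.

By Lemma~\ref{lem:dual}, we can write $\xi=z+\tau g^0$ with $z$ an integer matrix and $|\tau|\le1/2$. For $j\notin Z(\xi)$, the $j$th row of $\xi$ is $\xi_{j,0}\,c$, so
\[
 \|\tau w_j\|\le|\xi_{j,0}|\le2m/b^{70}\le m^{-4}.
\]
Lemma~\ref{lem:w}(c) gives $|\tau|W\le m^{-4}$. For $j\notin Z(\xi)$, the $j$th row of $z$ is $(\xi_{j,0}-\tau w_j)c$. Its first entry is an integer of absolute value less than $1$, so the row vanishes. Taking such a $j$ with $j>m$, we get $|\tau|P_0=|\xi_{j,70}|\le|\xi|$. This proves the claim.

(a) Represent $\varphi$ by a matrix $\xi$ with $|\xi|\le1/3$. The claim applies by \eqref{eq:sparse}, and all entries of $z$ have absolute value at most $2/3$. Thus $z=0$ and $\varphi=0$.

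(b) First, (a) shows that $D(h\otimes e_i,\,\cdot\,)=0$ for all $h\in H$ and all $i$.

Next, let $y$ be one of the $y_{j,i}$, and represent $D(\,\cdot\,,y)$ by a matrix $\xi$ with $|\xi|\le2b$. The claim applies by \eqref{eq:sparse}. Each column of $z$ has at most $m^{1/3}$ nonzero entries, and it is orthogonal to $H$ by the first step. Lemma~\ref{lem:w}(b) gives $z=0$, so $D(\,\cdot\,,y)=0$.

Finally, let $x\in K$ have length at most $2m$, and represent $D(x,\,\cdot\,)$ by a matrix $\xi$ with $|\xi|\le2m$. The second step shows that $Z(\xi)$ is empty, so the claim gives $D(x,\,\cdot\,)=0$. Such $x$ span $K\otimes\Q$, and therefore $D=0$.
\end{proof}

\section{A family of sublattices of prime index}\label{sec:family}

\subsection{Parameters}
With $P_0$ as in Proposition~\ref{prop:rigid}, define
\[
 \beta_1=\floor{\tfrac1{50}\log_2P_0},\qquad\beta_{t+1}=\floor{1.01\,\beta_t},\qquad f=m\beta_1.
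\]
Let $T$ be the largest index with $\beta_T\le f/800$. For $1\le t\le T$ put
\[
 B_t=2^{\beta_t},\qquad P_t=B_t^{50},\qquad m_t=\ceil{\frac{f}{10\beta_t}},
\]
and set $P_{T+1}=P_T$. Since $\beta_T>f/808$, these definitions give
\begin{equation}\label{eq:params}
\begin{gathered}
 f\ge\frac{m^2\log_2m}{101},\qquad 2^{f/17}\le P_T\le2^{f/16},\\
 P_1\le P_0,\qquad P_{t+1}\le B_t^{1/2}P_t\quad(1\le t<T).
\end{gathered}
\end{equation}
Also $\beta_{t+1}\ge1.009\,\beta_t$. Therefore $T=O(\log m)$ and
\begin{equation}\label{eq:summ}
 \sum_{t=1}^Tm_t\le T+\frac m{10}\sum_{k\ge0}1.009^{-k}\le T+11.3\,m.
\end{equation}

\subsection{The sublattices}
Let $\cF$ be an index set with $2^f$ elements. For each $1\le t\le T$ we have $B_t^{10m_t}\ge2^f$, so we may fix an \emph{injective} map
\[
 \cF\to\{1,\dots,B_t^{10}\}^{m_t},\qquad X\mapsto\big(a^t_1(X),\dots,a^t_{m_t}(X)\big).
\]
For $X\in\cF$ we form an integer vector $g(X)$ by concatenating \emph{levels} $0,1,\dots,T$. Level $0$ is $g^0$. For $t\ge1$, level $t$ consists of the $m_t$ \emph{strings}
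\[
 \big(a,\ a+1,\ a+B_t,\ a+B_t^2,\ \dots,\ a+B_t^{50}\big),\qquad a=a_k^t(X),\quad1\le k\le m_t,
\]
each of length $52$, followed by the three \emph{probes}
\[
 P_t,\qquad\lfloor\sqrt2\,P_t\rfloor,\qquad\lfloor\sqrt3\,P_t\rfloor.
\]
For $t\ge1$, all entries of level $t$ lie in $[1,2P_t]$, and the probes do not depend on $X$. For every $0\le t\le T$, level $t$ has an entry of absolute value $P_t$.

Let $\nu_t$ be the total length of levels $0,\dots,t$, and put $\nu=\nu_T$. By \eqref{eq:summ},
\begin{equation}\label{eq:nu}
 \nu=142m+\sum_{t=1}^T(52m_t+3)\le750m.
\end{equation}

Let $\Pi$ be the number of primes up to $P_T$. By \eqref{eq:params} and Chebyshev's estimate, $2^{f/18}\le\Pi\le2^f$. Assign to each $X\in\cF$ a prime $p(X)\le P_T$, using each prime at most $2^{f+1}/\Pi$ times.

With $S$ and $A$ as in \eqref{eq:blocks}, define
\begin{align*}
 K_t(X)&=\{x\in\Z^{144\nu} : (Sx)_i=0\text{ for }i>\nu_t,\ \ g(X)\cdot Sx=0\}\qquad(0\le t\le T),\\
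 K_{T+1}(X)&=\{x\in\Z^{144\nu} : g(X)\cdot Sx\equiv0\pmod{p(X)}\}.
\end{align*}
Then $A\subset K_0(X)\subset\dots\subset K_{T+1}(X)$, and $K_{T+1}(X)$ has index $p(X)$ in $\Z^{144\nu}$. The lattice $K_0=K_0(X)$ does not depend on $X$, and $S$ identifies $K_0/A$ with $K(g^0)$.

\begin{lemma}\label{lem:generators}
For $0\le t\le T$, the lattice $K_{t+1}(X)$ is generated by $K_t(X)$ and by vectors $v$ with $Sv=u+e$, where $u$ is supported on the first $\nu_t$ coordinates, $|g(X)\cdot u|\le2P_{t+1}$, and $|e|\le1$.
\end{lemma}

\begin{proof}
Since $g^0$ is primitive, $g(X)\cdot u$ takes every integer value as $u$ runs over the integer vectors supported on level $0$. If $t<T$, take one $v$ for each position $i$ of level $t+1$, with $e=e_i$ and $g(X)\cdot u=-g_i(X)$. If $t=T$, take a single $v$, with $e=0$ and $g(X)\cdot u=p(X)$.
\end{proof}

\section{Lower bounds for $\Iso(I_n)$}\label{sec:lower}

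This section is devoted to the following bound.

\begin{theorem}\label{thm:lower}
With the notation of Section~\ref{sec:family}, we have $\Iso(I_{144\nu})>2^{f/20}$.
\end{theorem}

Suppose, for a contradiction, that $L$ is an isolation of $I_{144\nu}$ of rank $N\le2^{f/20}$. For each $X\in\cF$ choose a representation $\sigma_X:K_{T+1}(X)\to L$. Lemma~\ref{lem:roots} gives representations $\iota_X:\Z^{144\nu}\to\Z^{2N}$ such that
\begin{equation}\label{eq:coherent}
 \sigma_Xx\cdot\sigma_Yy=\iota_Xx\cdot\iota_Yy
\end{equation}
for all $X,Y\in\cF$ and $x,y\in A$. After discarding at most half of $\cF$, we will show that \eqref{eq:coherent} holds for all $x$ and $y$.

\subsection{Shared coordinates}
For $1\le i\le\nu$ put $\eps_i(X)=\iota_X(e_{i,1})$. This is one of the $4N$ unit vectors of $\Z^{2N}$. As long as there is a pair $(i,\eps)$ for which the number of remaining $X$ with $\eps_i(X)=\eps$ is positive and at most $2^{0.9f}$, we discard all those $X$. Each pair is used at most once, so we discard at most $4\nu N\cdot2^{0.9f}\le2^{f-1}$ elements. The remaining set $\cF'$ has at least $2^{f-1}$ elements and satisfies
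\begin{equation}\label{eq:popular}
 \#\{Y\in\cF' : \eps_i(Y)=\eps_i(X)\}>2^{0.9f}\qquad(X\in\cF',\ 1\le i\le\nu).
\end{equation}

For $0\le t\le T$ let
\[
 U_t=\sum_{X\in\cF'}\iota_XK_t(X)\subset\Z^{2N}.
\]
For $\delta\in\R^{2N}$ and $X\in\cF'$, define $\delta^X\in\R^\nu$ by $\delta_i^X=\delta\cdot\eps_i(X)$. If $\delta$ is orthogonal to $\iota_XA$, then $\delta\cdot\iota_Xe_{i,k}$ does not depend on $k$, and so
\begin{equation}\label{eq:descend}
 \delta\cdot\iota_Xx=\delta^X\cdot Sx\quad\text{for all }x,\qquad|\delta^X|\le|\delta|/12.
\end{equation}
If $\delta$ is integral on $U_t$, then Lemma~\ref{lem:dual}, applied to the first $\nu_t$ entries of $g(X)$, gives a real number $\lambda$, depending on $X$, such that
\begin{equation}\label{eq:lambda}
 \delta_i^X\equiv\lambda g_i(X)\pmod1\qquad(1\le i\le\nu_t).
\end{equation}

\subsection{A gap principle}
The next lemma excludes a range of values of $\lambda$. It is the only place where \eqref{eq:popular} is used.

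\begin{lemma}\label{lem:gap}
Let $1\le t\le T$, and let $\delta$ be integral on $U_t$ with $|\delta|\le B_t$. Suppose that $X\in\cF'$ and $\lambda\in\R$ satisfy \eqref{eq:lambda}. If $|\lambda|P_t\le B_t$, then $|\lambda|P_t\le5B_t^{-2}$.
\end{lemma}

\begin{proof}
Write $B=B_t$ and $P=P_t=B^{50}$. Let $i$ be the position of a probe of level $t$. We first show that at least one of the following holds:
\begin{enumerate}[(i)]
\item $\|\delta_i^X\|\le4B^{-2}$;
\item $\|q\delta_i^X\|\le4/P$ for some integer $q$ with $0<|q|<B^{10}$.
\end{enumerate}

Let $\mathcal G$ be the set counted in \eqref{eq:popular}. For each $Y\in\mathcal G$ choose $\lambda_Y\in[0,1)$ satisfying \eqref{eq:lambda} for $Y$. The probe $g_i\le2P$ does not depend on $Y$, and
\begin{equation}\label{eq:probe}
 \delta_i^X=\delta_i^Y\equiv\lambda_Yg_i\pmod1.
\end{equation}
Call a unit vector $\eps\in\Z^{2N}$ \emph{heavy} if $|\delta\cdot\eps|>B^{-2}$. There are at most $2B^6$ heavy vectors.

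Suppose first that some $Y\in\mathcal G$ has a string of level $t$ such that $\eps_j(Y)$ is not heavy for any position $j$ of the string. Subtracting the first entry of the string from the others gives $\|\lambda_YB^s\|\le2B^{-2}$ for $0\le s\le50$. By induction on $s$, we have $\|\lambda_Y\|B^s\le2B^{-2}$ in this range: the inequality for $s$ implies $\|\lambda_Y\|B^{s+1}\le1/2$, and hence $\|\lambda_Y\|B^{s+1}=\|\lambda_YB^{s+1}\|$. In particular $\|\lambda_Y\|P\le2B^{-2}$, and \eqref{eq:probe} gives (i).

Otherwise, for each $Y\in\mathcal G$ and each string of level $t$, choose a position $j$ of that string with $\eps_j(Y)$ heavy. Let the \emph{record} of $Y$ consist of these $m_t$ pairs $(j,\eps_j(Y))$ and the integer $\floor{P^3\lambda_Y}$. Since $\beta_t\le f/800$, the number of possible records is at most
\[
 (104B^6)^{m_t}P^3\le B^{7m_t+150}\le2^{0.7f+157\beta_t}\le2^{0.9f}.
\]
By \eqref{eq:popular}, two distinct elements $Y,Y'\in\mathcal G$ have the same record. Choose $k$ such that $q=a_k^t(Y)-a_k^t(Y')$ is nonzero, and let $j$ be the recorded position of the $k$th string. Then $g_j(Y)-g_j(Y')=q$ and
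\[
 \lambda_Yg_j(Y)\equiv\delta_j^Y=\delta_j^{Y'}\equiv\lambda_{Y'}g_j(Y')\pmod1.
\]
Consequently $\|q\lambda_Y\|\le|\lambda_Y-\lambda_{Y'}|\,g_j(Y')\le2P^{-2}$, and \eqref{eq:probe} gives (ii).

Now put $x=\lambda P$, so that $|x|\le B$. For $\theta\in\{1,\sqrt2,\sqrt3\}$, the numbers $\theta x$ and $\lambda\floor{\theta P}$ differ by at most $|\lambda|\le B^{-49}$. By \eqref{eq:lambda} and the alternative just proved, each $\theta x$ is within $\eta$ of a rational number with denominator at most $Q$, where
\[
 (\eta,Q)=(5B^{-2},1)\qquad\text{or}\qquad(\eta,Q)=(2B^{-49},B^{10}).
\]
The same pair $(\eta,Q)$ occurs for two distinct values $\theta,\theta'$. Let $r,r'$ be the corresponding rational numbers. Then $|r|,|r'|\le2B$ and $|\theta'r-\theta r'|\le4\eta$. In either case,
\[
 \big|\theta'^2r^2-\theta^2r'^2\big|\le32B\eta<Q^{-4}.
\]
The left side is a rational number with denominator at most $Q^4$, so it vanishes. Since $\theta/\theta'$ is irrational, $r=r'=0$. Hence $|x|\le\eta\le5B^{-2}$.
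\end{proof}

\begin{lemma}\label{lem:short}
Let $0\le t\le T$. If $\delta$ is integral on $U_t$ and $|\delta|\le1/2$, then $\delta$ is orthogonal to $U_t$.
\end{lemma}

\begin{proof}
Fix $X\in\cF'$. The inner product of $\delta$ with a root of $\iota_XA$ is an integer of absolute value less than $1$. So $\delta$ is orthogonal to $\iota_XA$, and \eqref{eq:descend} gives $|\delta^X|\le1/24$. By Proposition~\ref{prop:rigid}(a), there is a real number $\lambda$ with $\delta_i^X=\lambda g_i(X)$ for $i\le\nu_0$. This $\lambda$ satisfies \eqref{eq:lambda}, by the uniqueness in Lemma~\ref{lem:dual} for $g^0$.

Let $1\le s\le t$, and suppose that $\delta_i^X=\lambda g_i(X)$ for $i\le\nu_{s-1}$. Then $|\lambda|P_{s-1}\le1$, so $|\lambda|P_s\le B_s$ by \eqref{eq:params}. Lemma~\ref{lem:gap} at level $s$ gives $|\lambda|P_s\le5B_s^{-2}$. For a position $i$ of level $s$, the integer $\delta_i^X-\lambda g_i(X)$ thus has absolute value at most $1/24+10B_s^{-2}<1$, so it is zero.

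By induction, $\delta_i^X=\lambda g_i(X)$ for all $i\le\nu_t$. It follows from \eqref{eq:descend} that $\delta$ is orthogonal to $\iota_XK_t(X)$.
\end{proof}

\subsection{Comparing the two systems of representations}

\begin{prop}\label{prop:coherent}
Let $0\le t\le T+1$. Then \eqref{eq:coherent} holds for all $X,Y\in\cF'$, $x\in K_t(X)$ and $y\in K_t(Y)$.
\end{prop}

\begin{proof}
We use induction on $t$. For $t=0$, consider the bilinear form
\[
 D(x,y)=\sigma_Xx\cdot\sigma_Yy-\iota_Xx\cdot\iota_Yy
\]
on $K_0\otimes\R$. It is integral on $K_0\times K_0$, vanishes on $A\times A$, and satisfies $|D(x,y)|\le2|x|\,|y|$. Every $\bar x\in K(g^0)$ is the image under $S$ of a vector of $K_0\otimes\R$ of length $|\bar x|/12$.

If $y$ is a root of $A$, then $D(\,\cdot\,,y)$ and $D(y,\,\cdot\,)$ therefore induce homomorphisms $K(g^0)\to\Z$ of norm at most $2\sqrt2/12<1/3$. They vanish by Proposition~\ref{prop:rigid}(a). Hence $D$ induces an integral bilinear form on $K(g^0)$ of norm at most $2/144<1/48$, and this form vanishes by Proposition~\ref{prop:rigid}(b).

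Now assume the statement for some $t\le T$. It implies that there is a linear isometric embedding $\psi:U_t\otimes\R\to L\otimes\R$ with $\psi\iota_Y=\sigma_Y$ on $K_t(Y)$ for every $Y\in\cF'$. Let $X\in\cF'$, and let $v\in K_{t+1}(X)$ be one of the generators in Lemma~\ref{lem:generators}, with $Sv=u+e$. Define $\xi\in U_t\otimes\R$ and $\rho\in L\otimes\R$ by
\[
 \sigma_Xv=\psi\xi+\rho,\qquad\rho\perp\psi(U_t),
\]
and put $\delta=\xi-\iota_Xv$. For $Y\in\cF'$ and $y\in K_t(Y)$ we have
\begin{equation}\label{eq:defect}
 \delta\cdot\iota_Yy=\sigma_Xv\cdot\sigma_Yy-\iota_Xv\cdot\iota_Yy.
\end{equation}
The right side is an integer, and it is zero if $Y=X$. So $\delta$ is integral on $U_t$ and orthogonal to $\iota_XK_t(X)$. By \eqref{eq:descend} and Lemma~\ref{lem:dual}, there is a real number $\lambda$ such that
\begin{equation}\label{eq:exact}
 \delta_i^X=\lambda g_i(X)\quad(i\le\nu_t),\qquad|\lambda|P_t\le|\delta^X|\le|\delta|/12.
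\end{equation}
Since $|\iota_Xv+\delta|=|\xi|\le|v|=|\iota_Xv|$, we also have
\begin{equation}\label{eq:energy}
 |\delta|^2\le-2\,\delta\cdot\iota_Xv=-2\,\delta^X\cdot(u+e)\le4|\lambda|P_{t+1}+\frac{|\delta|}6.
\end{equation}

We claim that $|\delta|\le1/2$. Combining \eqref{eq:exact} and \eqref{eq:energy} gives
\[
 |\delta|\le\frac{P_{t+1}}{3P_t}+\frac16.
\]
This proves the claim for $t=0$ and $t=T$, where $P_{t+1}\le P_t$. For $1\le t<T$ it gives $|\delta|\le B_t$, by \eqref{eq:params}. Lemma~\ref{lem:gap} then applies, and yields $|\lambda|P_{t+1}\le5B_t^{-3/2}$. Now \eqref{eq:energy} gives $|\delta|^2\le20B_t^{-3/2}+|\delta|/6$, which proves the claim because $B_t$ is large.

By Lemma~\ref{lem:short}, $\delta$ is orthogonal to $U_t$. Hence \eqref{eq:defect} shows that \eqref{eq:coherent} holds for $v$ and any $y\in K_t(Y)$. Moreover, the decomposition $\iota_Xv=\xi-\delta$ is orthogonal, so $|\rho|^2=|v|^2-|\xi|^2=|\delta|^2$.

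It remains to compare two new generators. Let $v'\in K_{t+1}(Y)$ be a second one, with associated vectors $\rho'$ and $\delta'$. The orthogonal decompositions give
\[
 \sigma_Xv\cdot\sigma_Yv'-\iota_Xv\cdot\iota_Yv'=\rho\cdot\rho'-\delta\cdot\delta'.
\]
The left side is an integer, and the right side has absolute value at most $1/2$. Both are therefore zero, and the statement for $t+1$ follows by bilinearity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Each $K_{T+1}(X)$ has full rank. By Proposition~\ref{prop:coherent}, equation \eqref{eq:coherent} therefore holds for all $X,Y\in\cF'$ and all $x,y\in\Q^{144\nu}$.

Since $L$ does not represent $I_{144\nu}$, for each $X\in\cF'$ there is a standard basis vector whose image $z_X$ under $\sigma_X$ does not lie in $L$. We have $|z_X|=1$ and $p(X)z_X\in L$. By \eqref{eq:coherent}, $z_X\cdot z_Y$ is an integer, so either $z_X\perp z_Y$ or $z_X=\pm z_Y$. If $p(X)\ne p(Y)$, the second possibility would force $z_X\in L$.

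Thus $N$ is at least the number of distinct primes $p(X)$ with $X\in\cF'$. As $\#\cF'\ge2^{f-1}$ and each prime is used at most $2^{f+1}/\Pi$ times,
\[
 N\ge\Pi/4\ge2^{f/18-2}>2^{f/20}.
\]
This is the required contradiction. \qed

\section{Upper bounds for $\Iso(I_n)$}\label{sec:upper}

We treat small and large prime indices separately.

\begin{lemma}\label{lem:smallprimes}
For each prime $p$ there is a lattice $L_p$ of rank $n(p-1)$, without unit vectors, such that $I_{n-1}\perp L_p$ represents every sublattice of $I_n$ of index $p$.
\end{lemma}

\begin{proof}
Let $L_p$ consist of the integer vectors $(x_{c,i})$, with $1\le c<p$ and $1\le i\le n$, that satisfy $\sum_{c,i}c\,x_{c,i}\equiv0\pmod p$. It has no unit vectors. Given $M(a,p)$ with $0\le a_i<p$, send $e_i$ to $e_{a_i,i}$ if $a_i\ne0$. Send the remaining $e_i$, of which there are at most $n-1$, to distinct basis vectors of $I_{n-1}$.
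\end{proof}

For large primes we use Kneser's neighbour construction \cite{Kneser}.

\begin{prop}\label{prop:neighbour}
Let $n$ be sufficiently large, let $r=8+\ceil{\log n}$, and let $p>n$ be prime. Every sublattice $M(a,p)$ of $I_n$ is represented by $I_{n-1}\perp\Lambda^{\red}$ for some unimodular lattice $\Lambda$ of rank $n+r$.
\end{prop}

\begin{proof}
Call $a'\in\F_p^r$ \emph{bad} if there exist $1\le j<p$, $y\in ja/p+\Z^n$ and $s\in\Z^r$ with
\[
 s\equiv ja'\pmod p,\qquad|y|^2+|s/p|^2=1.
\]
The triple $(j,y,s)$ determines $a'$, so we count triples.

Fix $j$. Two possible vectors $y$ differ by an integer vector of length at most $2$, which is a sum of at most four unit vectors. So there are at most $(2n+1)^4$ choices of $y$. Given $y$, the value $|s|^2\le p^2$ is prescribed. Let $V_k$ be the volume of the unit ball in $\R^k$. Since $p\ge\sqrt r/2$, there are at most $V_{r-8}(2p)^{r-8}$ choices for the first $r-8$ entries of $s$. By Jacobi's eight squares formula, a positive integer $k$ has at most $16\sum_{d\mid k}d^3\le20k^3$ representations by $I_8$. So there are at most $20p^6$ choices for the last eight entries.

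The number of bad vectors is therefore at most
\[
 20(2n+1)^4\,2^{r-8}V_{r-8}\,p^{r-1}<\tfrac12p^{r-1},
\]
where we have used $\log V_k=-\frac k2\log k+O(k)$. On the other hand, the equation $a'\cdot a'=-a\cdot a$ has at least $p^{r-1}-p^{r/2}\ge\frac12p^{r-1}$ solutions in $\F_p^r$. Choose a solution that is not bad.

As $p$ is odd and $a\not\equiv0\pmod p$, we can lift $(a,a')$ to $z\in\Z^{n+r}$ with $z\cdot z\equiv0\pmod{p^2}$. The lattice
\[
 \Lambda=\{x\in\Z^{n+r} : z\cdot x\equiv0\pmod p\}+\Z\,\frac zp
\]
is integral and unimodular, and it contains $M(a,p)\times\{0\}$. Because $a'$ is not bad, every unit vector of $\Lambda$ lies in $\Z^{n+r}$. These unit vectors are thus the $\pm e_i$ with $p\mid z_i$. Those with $i>n$ are orthogonal to $M(a,p)\times\{0\}$, and at most $n-1$ indices $i\le n$ occur. Hence $M(a,p)$ is represented by $I_{n-1}\perp\Lambda^{\red}$.
\end{proof}

We also need the following consequence of Siegel's mass formula. It is the case $K=\Q$ of \cite[Theorem~6.5]{PVYY}; the asymptotic formula for the mass over $\Q$ is classical \cite[p.~50]{MH}.

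\begin{theorem}[\cite{PVYY}]\label{thm:count}
The number $\mathcal N(k)$ of isometry classes of unimodular lattices of rank $k$ satisfies
\[
 \log\mathcal N(k)=\frac14k^2\log k-\frac{2\log(2\pi)+3}8\,k^2+O(k\log k).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}
For the lower bound, let $m$ be the largest even integer with $108000\,m\le n$. Then $144\nu\le n$ by \eqref{eq:nu}. Lemma~\ref{lem:monotone}, Theorem~\ref{thm:lower} and \eqref{eq:params} give
\[
 \log\Iso(I_n)\ge\frac{f\log2}{20}\ge\frac{m^2\log m}{2020}\ge10^{-14}n^2\log n
\]
for large $n$, since $2020\cdot108000^2<3\cdot10^{13}$.

For the upper bound we take an orthogonal sum over unimodular classes, as is usual in constructing $n$-universal lattices (see \cite[Lemma~4.1]{PVYY}). Let $L$ be the orthogonal sum of $I_{n-1}$, the lattices $L_p$ for primes $p\le n$, and the lattices $\Lambda^{\red}$ for all classes of unimodular lattices $\Lambda$ of rank $n+r$. By Lemma~\ref{lem:smallprimes} and Proposition~\ref{prop:neighbour}, $L$ represents every sublattice of $I_n$ of prime index, and hence every proper sublattice. Its unit vectors all lie in $I_{n-1}$, so $L$ is an isolation. Thus
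\[
 \Iso(I_n)\le n^3+(n+r)\,\mathcal N(n+r).
\]
Since $r=O(\log n)$, Theorem~\ref{thm:count} gives the upper bound in \eqref{eq:main}. \qed

\section{Cardinality and indices of criterion sets}\label{sec:criterion}

\subsection{Proof of Theorem~\ref{thm:criterion}}
Let $\mathcal S$ be a criterion set. By Theorem~\ref{thm:main}, we have $\Iso(I_n)>nP^2$ for large $n$.

For the first assertion we may assume that $\mathcal S$ is finite. As in Oh's existence proof \cite[Section~2]{Oh}, take the orthogonal sum of $I_{n-1}$ and the lattices $M^{\red}$ for $M\in\mathcal S$. It represents every member of $\mathcal S$ but not $I_n$, so it is an isolation. Its rank is at most $n(\#\mathcal S+1)$, and therefore $\#\mathcal S>P^2-1>P$.

For the second assertion, let $L$ be the orthogonal sum of $I_{n-1}$ and the lattices $L_p$ for primes $p\le P$. Its rank is at most $nP^2$, so it is not an isolation. Since $L$ does not represent $I_n$, it fails to represent some proper sublattice of $I_n$, and hence some $M\in\mathcal S$. By Lemma~\ref{lem:smallprimes}, $M$ lies in no sublattice of prime index at most $P$. Thus $I_n/M$ is finite, and every prime factor of its order exceeds $P$. \qed

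\section{Further problems}\label{sec:problems}

We end with some questions that our results leave open.
\begin{itemize}
\item Does $\log\Iso(I_n)/(n^2\log n)$ converge, and if so, is the limit $1/4$?
\item Is $\log\Iso(\ell)\gg n^2\log n$ uniformly for the indecomposable unimodular lattices $\ell$ of rank $n$? Our proof uses large root sublattices, so it does not apply to lattices without roots.
\item Does the analogue of Theorem~\ref{thm:main} hold over the ring of integers of each totally real number field?
\item How does the answer change if an isolation is only required to have an integer-valued quadratic form, rather than an integral Gram matrix?
\end{itemize}

\end{document}
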